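\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact degree exponents of the weighted stochastic lattice in every dimension and loss of sparsity at dimension fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the weighted stochastic lattice obtained by repeatedly cutting a block of the $d$-dimensional cube, chosen in proportion to its volume, into $2^d$ blocks. For every $d\ge2$ we prove that the degree distribution of its dual converges and has cumulative tail $k^{-(\gamma_d-1)+o(1)}$, and we determine $\gamma_d$ exactly. For instance $\gamma_3\approx3.488$, $\gamma_4\approx3.107$ and $\gamma_5\approx2.844$, while in the plane the formula gives $4.298$ in place of the fitted value $5.66$. The variance of the limiting degree is finite exactly for $d\le4$, and its mean exactly for $d\le13$. From $d=14$ onwards the expected number of links grows as a superlinear power of the number of nodes. We find this power as well; it tends to $\sqrt{17}-3$ in high dimension.
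\end{abstract}

\maketitle

\section{Introduction}

Space-filling cellular structures serve as models of fractured solids, foams and other disordered media. In those formed by successive division, a single face of a cell may be shared with many other cells, so the number of neighbours can fluctuate strongly. A simple example is the weighted planar stochastic lattice of Hassan, Hassan and Pavel \cite{hhp}, which is based on the fragmentation of rectangles \cite{kb}. They derived its conservation laws and multifractal exponents, and inferred from simulation that its dual network has degree distribution $P(k)\sim k^{-\gamma}$ with $\gamma=5.66$.

The lattice has since been used to study neighbourhood statistics \cite{dh} and percolation \cite{hr}. Degree exponents have been fitted for several variants \cite{mh,kh}, and the value $5.66$ is still in use \cite{kh}. Mean-field exponents have been obtained for a different rule of recursive cell division \cite{vaz}. Rigorous results come from computer science, where the lattice is the random point quadtree \cite{fb}. Flajolet {\it et al.} \cite{fgpr} and Curien and Joseph \cite{cj} counted the blocks that meet a given line or a side of the square, and Duch, Lau and Mart\'{\i}nez \cite{dlm} treated fixed axis-parallel queries in higher dimension. These results concern a set chosen in advance. The degree poses a different problem, because the face of a block is itself random and the hubs come from rare events on both sides of it.

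In this article we solve the degree problem in all dimensions. For $d\ge3$ two adjacent blocks can cross, each being the longer one in some directions of their common face. Crossings govern the hubs from $d=4$ in the examples evaluated below, and they destroy the sparsity of the network at $d=14$. We obtain the exponent by matching an upper bound on moments with an explicit construction of hubs.

Several ingredients are borrowed. The numbers $\theta_j$ below are partial match exponents of the kind found in \cite{fgpr,cj,dlm}, and powers of $x(1-x)$ occur as profiles in \cite{cj,dlm}. We use fractional moments as in the theory of cascades \cite{kp}, an inequality of Rosenthal type \cite{ros}, and a change of measure along a line of descent \cite{lpp}. The hierarchy that appears for $d\ge14$ resembles successive freezing in Derrida's generalized random energy model \cite{der}. The only specialized result used without proof is Eq.~(\ref{BG}). All decimal values are rounded solutions of the displayed equations.

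Section II defines the model. Section III states the theorem, analyses the exponents and reduces the problem to a single interface. Section IV proves the required estimates on the geometry of an interface, and Section V summarizes the results.

\section{Algorithm of the model in $d$ dimensions}

Start from the unit cube. At each ring of a Poisson clock of unit rate, (i) choose a uniform point of the cube, (ii) find the block containing it, and (iii) cut that block into $2^d$ blocks by the axis-parallel hyperplanes through the point. For $d=2$ this produces the sequence of lattices of \cite{hhp}, in the continuous time of their kinetic equation. Two blocks are linked if they share a piece of face of positive $(d-1)$-dimensional measure. We write $N(t)\sim(2^d-1)t$ for the number of blocks, $N_k(t)$ for the number with degree $k$, and $\mathcal{E}(t)$ for the number of links. The outer boundary is free.

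It is convenient to generate the whole genealogical tree in advance. We call its members {\it boxes}, and reserve {\it block} for a box present at the time considered. A box $u$ of volume $v_u$ has lifetime $\eta_u/v_u$, where the $\eta_u$ are unit exponential variables, independent of each other and of the cuts. After the axes are rescaled, $u$ evolves like the unit cube with time multiplied by $v_u$. The letter $C$ denotes constants that may depend on $d$ and on the exponents in use.

Let $V_t$ be the volume of the block containing a uniform point. It jumps at rate $V_t$ by an independent factor smaller than one. For $\mu>0$, Jensen's inequality gives $\frac{d}{dt}\E V_t^\mu=-c_\mu\E V_t^{\mu+1}\le-c_\mu(\E V_t^\mu)^{1+1/\mu}$ with $c_\mu>0$. Hence
\begin{equation}
\E V_t^\mu\le C(1+t)^{-\mu}.\label{V}
\end{equation}
The block volumes $v_i(t)$ form a conservative, non-arithmetic self-similar fragmentation of index one. By a theorem of Bertoin and Gnedin \cite{bg}, there is a random variable $Y\in(0,\infty)$ such that, for bounded continuous $g$,
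\begin{equation}
\sum_i v_i(t)\,g(tv_i(t))\longrightarrow\E g(Y)\quad\text{in }L^2.\label{BG}
\end{equation}
In particular $tV_t$ converges in law to $Y$.

\section{Topological properties of the lattice}

\subsection{The exponents}

Put $m=d-1$. For $0\le j\le m$ define $\theta_j\in[0,1)$ by
\begin{equation}
(1+\theta_j)^{d-j}(2+\theta_j)^j=2^m,\label{theta}
\end{equation}
and let $\mu_d=\theta_{\lfloor m/2\rfloor}+\theta_{\lceil m/2\rceil}$. Now fix $j<m$, and write $s=m-j$ and $\theta=\theta_j>0$. Given $0<p<2/\theta$, we choose numbers $h_1,\dots,h_s$ with the help of the strictly concave functions
\begin{equation}
\phi_r(q)=\ln\Big[2^{-m}(1+q\theta)^{1+r}(2+q\theta)^j\prod_{l=r+1}^s(2-qh_l)\Big],\qquad0\le r\le s.\label{phi}
\end{equation}
Set $q_s=1$, so that $\phi_s(q_s)=0$ by Eq.~(\ref{theta}).

If $p>1$, set $q_0=p$ and give all the $h_l$ the common value in $(-\infty,2/p)$ for which $\phi_0(p)=0$.

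If $p\le1$, define successively, for $r=s-1,\dots,0$,
\begin{equation}
h_{r+1}=\max_{p\le q\le q_{r+1}}\frac{2-(1+q\theta)e^{-\phi_{r+1}(q)}}{q},\label{rec}
\end{equation}
and let $q_r$ be the maximizer. Equivalently, $h_{r+1}$ is chosen so that the maximum of $\phi_r$ on $[p,q_{r+1}]$ is zero, where $\phi_r=-\infty$ if a factor in Eq.~(\ref{phi}) is not positive. This maximum is attained at $q_r$, which is unique by strict concavity.

In both cases put $\sigma_l=\theta+h_l$ and
\begin{equation}
G_j(p)=\ln\Big[2^{-m}(2-p\theta)^{1+j}\prod_{l=1}^s(2+ph_l)\Big].\label{G}
\end{equation}
Let $p_d$ be the smallest $p>0$ at which one of $G_0,\dots,G_{m-1}$ vanishes, and let $\gamma_d=1+p_d$.

\medskip\noindent{\bf Theorem.} {\it For every $d\ge2$, the fractions $N_k(t)/N(t)$ converge in probability to a deterministic probability distribution $P(k)$, and}
\begin{equation}
\sum_{k'\ge k}P(k')=k^{-(\gamma_d-1)+o(1)}\qquad(k\to\infty).\label{main}
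\end{equation}
{\it (a) If $d\le13$, then $\gamma_d>2$ and $\E\,\mathcal{E}(t)/t$ has a finite limit. Moreover $\gamma_d=1+\min_{0\le j<m}b_j/\theta_j$, where $b_j$ is the unique root in $(\theta_j,2)$ of}
\begin{equation}
\Big[\frac{2^m}{(1+b)(2+b)^j}\Big]^{1/(m-j)}+\Big[\frac{2^m}{(2-b)^{1+j}}\Big]^{1/(m-j)}=4.\label{alg}
\end{equation}
{\it (b) If $d\ge14$, then $1<\gamma_d<2$, the mean degree tends to infinity in probability, and}
\begin{equation}
\E\,\mathcal{E}(t)=t^{\mu_d+o(1)}\qquad\text{\it with }\mu_d>1.\label{dense}
\end{equation}

\medskip
Equation (\ref{alg}) gives the following values, where $j$ is the minimizing index.
\begin{center}
\begin{tabular}{c|cccccc}
$d$&2&3&4&5&6&13\\ \hline
$j$&0&0&1&1&2&6\\
$\theta_j$&~0.4142~&~0.5874~&~0.4780~&~0.5783~&~0.5033~&~0.4974~\\
$b_j$&1.3660&1.4614&1.0071&1.0666&0.8239&0.5102\\
$\gamma_d$&4.298&3.488&3.107&2.844&2.637&2.026
\end{tabular}
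\end{center}
In the plane the equation is quadratic, with $b_0=(1+\sqrt3)/2$ and $\theta_0=\sqrt2-1$. At the threshold, $\gamma_{14}\approx1.98$ and $\mu_{14}\approx1.003$. As $d\to\infty$, Eq.~(\ref{theta}) with $j\sim m/2$ becomes $(1+\theta)(2+\theta)=4$, so $\mu_d\to\sqrt{17}-3$.

\subsection{Properties of the exponents and the threshold}

Suppose first that $p>1$. Equation (\ref{theta}) and $\phi_0(p)=0$ give $0<2-ph_l\le1+\theta$. If $h_l$ is replaced by $1-\theta$, the concave function $\phi_0$ vanishes at $0$ and $1$ and is negative at $p$. The true $h_l$ is therefore smaller than $1-\theta$. Together these facts give
\begin{equation}
0<ph_l<2,\qquad1/p\le\sigma_l\le1\qquad(p>1).\label{big}
\end{equation}

Suppose next that $p\le1$. We have $\phi_{r+1}\le0$ on $[p,q_{r+1}]$, with equality at $q_{r+1}$. Evaluating the fraction in Eq.~(\ref{rec}) at $q_{r+1}$ and at $q_r$ gives
\begin{equation}
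1/q_{r+1}\le\sigma_{r+1}\le1/q_r,\qquad\text{so}\qquad1\le\sigma_s\le\dots\le\sigma_1\le1/p\qquad(p\le1).\label{small}
\end{equation}
In particular $h_l>0$, and therefore $\phi_r'<\phi_{r+1}'$ wherever $\phi_r$ is finite. If $r<s$ and $\phi_r'(q_r)>0$, the maximizer is the right endpoint $q_{r+1}$, and then $\phi'_{r+1}(q_{r+1})>0$ too. If $\phi_r'(q_r)<0$, the maximizer is $p$, and all earlier maximizers equal $p$ and have negative derivative. Thus
\begin{equation}
\phi_r'(q_r)<0\ \Rightarrow\ q_r=p,\qquad\phi_r'(q_r)>0\ \Rightarrow\ q_r=1,\label{sign}
\end{equation}
and the indices with negative derivative form an initial segment. This segment contains $0$, because $\phi_0(0)=\phi_0(q_0)=0$. Hence $q_0=p$. The same statements hold for $p>1$, where only the indices $0$ and $s$ are used.

The $h_l$ and $q_r$ depend continuously on $p$, by induction and uniqueness of the maximizers. Both definitions give $\sigma_l=1$ at $p=1$. So $G_j$ is continuous. It is positive for small $p$ and tends to $-\infty$ as $p\to2/\theta$. Consequently $p_d$ exists and is positive, and all the $G_j$ are positive on $(0,p_d)$.

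To locate $p_d$ relative to $1$, replace every $h_l$ in Eq.~(\ref{G}) by $1-\theta$. By Eq.~(\ref{small}) this gives a concave lower bound for $G_j$ on $(0,1]$. The bound equals $\ln2$ at zero and is exact at one, where
\[
G_j(1)=\ln[2^{-m}(2-\theta_j)^{1+j}(3-\theta_j)^s].
\]
By Eq.~(\ref{theta}), this has the sign of $1-\theta_j-\theta_{m-j}$. Hence $p_d>1$ if every sum $\theta_j+\theta_{m-j}$ is below one, and $p_d<1$ if one of them exceeds one.

The largest sum is $\mu_d$, because $\theta_j$ is concave as a function of a real variable $j$. Indeed, put $x=1+\theta_j$ and $F=(d-j)\ln x+j\ln(1+x)$. Implicit differentiation shows that $\theta_j''$ has the sign of $2F_{xj}+|F_{xx}|F_j/F_x$. Since $|F_{xx}|\le F_x/x$ and $F_j<1/x$, this is less than $-2/[x(1+x)]+1/x^2\le0$.

Equation (\ref{theta}) shows that $\theta_{m/2}-1/2$ has the sign of $(16/15)^{m/2}-3/2$, and
\[
(16/15)^6<3/2<(16/15)^7.
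\]
Therefore $\mu_d\le2\theta_{m/2}<1$ for $m\le12$, while $\mu_d>1$ for even $m\ge14$. For $m=2i+1$ with $i\ge6$ we have
\[
(23/15)^2(437/450)^i<2,\qquad(407/450)^{i+1}<1/2.
\]
These inequalities say that $\theta_i>8/15$ and $\theta_{i+1}>7/15$, so again $\mu_d>1$. This places the threshold at $d=14$.

For $p>1$ and $b=p\theta_j$, eliminating $h_l$ between $\phi_0(p)=0$ and $G_j(p)=0$ gives Eq.~(\ref{alg}). Its left side is convex and diverges at $b=2$. For $d\le13$ it is below $4$ at $b=\theta_j$, so the root is unique.

Finally, for $p\le p_d$, adding $\phi_0(p)=0$ to $G_j(p)\ge0$ gives
\[
(1+b)(2-b)(1-b^2/4)^j\ge1,\qquad b=p\theta_j.
\]
This fails for $j=2$ and $b=1.1$. Since $\theta_2>0.55$ for $d\ge7$, we get $\gamma_d<3$ in those dimensions. With the table, it follows that $P$ has finite variance exactly for $d\le4$. Taking $j=\lfloor m/2\rfloor$ instead gives $\gamma_d=1+O(d^{-1/2})$.

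\subsection{Reduction to one interface}

Each division creates $d2^{d-1}$ {\it interfaces}, the common faces of two sibling boxes. Every interior face of a block lies in exactly one of them. Consider two unit cubes glued along $[0,1]^m$ and evolved independently, the {\it near} one for time $T$ and the {\it far} one for time $T'$. For a near block $B$ touching the interface, let $k(B)$ be the number of its far neighbours. Put $\Phi_f(T,T')=\E\sum_Bf(k(B))$ for $f\ge0$. Divisions occur at unit rate, and the box divided at time $\tau$ has volume distributed as $V_\tau$. Hence
\begin{equation}
\E\sum_{\text{interior block faces}}f(\text{number of neighbours across the face})
=d2^d\int_0^t\E\,\Phi_f\big((t-\tau)V_\tau\xi,(t-\tau)V_\tau\xi'\big)\,d\tau.\label{red}
\end{equation}
Here $\xi=U_0U_1\cdots U_m$ and $\xi'=(1-U_0)U_1\cdots U_m$, with independent uniform variables $U_i$. Write $\Phi_p$ for the choice $f(k)=k^p$. Section IV establishes four estimates.

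\medskip\noindent
(A) For $\theta_0<\vartheta<1$, the mean number of blocks touching a given face of the cube at time $T$ is at most $C(1+T)^\vartheta$.

\smallskip\noindent
(B) For $0<p<p_d$, $\Phi_p$ is bounded by a finite sum of terms $C(1+T)^a(1+T')^b$ with $a>-1$, $b\ge0$ and $0<a+b<1$. For $d\ge14$ and $\epsilon>0$, $\Phi_1$ has such a bound with $0<a+b\le\mu_d+\epsilon$.

\smallskip\noindent
(C) For fixed $A>1$ and $f=\one_{[k,\infty)}$, uniformly in $y,y'\in[1/A,A]$,
\[
\int_0^\infty\Phi_f(zy,zy')\frac{dz}{(1+z)^2}\ge k^{-p_d-o(1)}.
\]

\noindent
(D) For $d\ge14$, $\Phi_1(T,T)\ge T^{\mu_d-o(1)}$.

\medskip
We now deduce the theorem from them. Insert a term from (B) in Eq.~(\ref{red}). If $a<0$, use $1+xU_0\ge U_0(1+x)$ and $\E U_0^a<\infty$. With $\mu=a+b$, Eq.~(\ref{V}) bounds the contribution by
\[
C\int_0^t\E(1+tV_\tau)^\mu d\tau\le C\int_0^t\Big(1+\frac{t}{1+\tau}\Big)^\mu d\tau.
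\]
This is $O(t)$ for $\mu<1$ and $O(t^\mu)$ for $\mu>1$. Since a block has $2d$ faces, we obtain the upper bound in Eq.~(\ref{dense}) and
\begin{equation}
\E\sum_kk^pN_k(t)\le Ct\qquad(0<p<p_d).\label{mom}
\end{equation}

To see that $N_k(t)/t$ converges, condition on the blocks at time $\epsilon t$, with volumes $v_i$. By (A) and H\"older's inequality, for large $t$ at most $C\epsilon^{1-\vartheta}t$ blocks at time $t$, on average, touch the boundary of their ancestor at time $\epsilon t$. The degree of every other block is determined inside that ancestor. Let $Tg_k(T)$ be the mean number of blocks of degree $k$ at time $T$ that avoid the boundary of the cube. The function $g_k$ is bounded and continuous. The number of those other blocks having degree $k$ has conditional mean
\[
(1-\epsilon)t\sum_iv_i\,g_k\big((1-\epsilon)tv_i\big).
\]
After division by $t$, this converges to a constant by Eq.~(\ref{BG}). The expected conditional variance is at most $C\E\sum_i(tv_i+t^2v_i^2)=O(t/\epsilon)$. Letting $t\to\infty$ and then $\epsilon\to0$ shows that $N_k(t)/t$ converges in $L^1$ to a constant. By (A), periodic boundary conditions give the same limit.

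Equation (\ref{mom}) now shows that $P$ has total mass one, and Markov's inequality gives the upper bound in Eq.~(\ref{main}). For $d\le13$ we may take $p>1$, so $\E\,\mathcal{E}(t)/t$ converges by uniform integrability.

For the lower bound, put $\tau=t/(1+z)$ in Eq.~(\ref{red}). Then $(t-\tau)V_\tau$ converges in law to $zY$. As $\Phi_f$ is continuous, Fatou's lemma gives
\[
\sum_{k'\ge k}P(k')\ge C^{-1}\E\int_0^\infty\Phi_f(zY\xi,zY\xi')\frac{dz}{(1+z)^2},\qquad f=\one_{[k,\infty)},
\]
and (C) completes Eq.~(\ref{main}). For $d\ge14$ it follows that $\sum_kkP(k)=\infty$, so the mean degree diverges in probability. Finally, $\Phi_1$ increases in both arguments. The range $\tau\le1$ of Eq.~(\ref{red}) and estimate (D) therefore give the lower bound in Eq.~(\ref{dense}).

\section{Geometric properties of an interface}

From now on we keep only boxes that touch the interface. Such a box has a normal length and $m$ tangential intervals, denoted $J_l$ on the near side and $I_l$ on the far side. At a division, the normal length is multiplied by a uniform variable and each interval is cut in two. The coordinates are independent along any fixed line of descent. Thus the expected sum, over one generation, of a product of functions of the separate coordinates factorizes.

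\subsection{A single coordinate}

Let $\mathcal{I}_n$ be the $2^n$ intervals obtained from $I_0$ by $n$ rounds of uniform cutting. For $x\in I$ let $Q_I(x)$ be the product of the distances from $x$ to the two ends of $I$. A cut selects one of these distances with probability proportional to its size and multiplies it by an independent uniform variable. Hence, along the intervals containing $x$, the product $Q$ is multiplied by independent uniform variables.

For $c>0$ let $\nu_I^c$ be the Beta$(c/2,c/2)$ distribution on $I$. The measure $|I|^{c-1}\nu_I^c$ has density $Q_I^{c/2-1}$ times a constant depending only on $c$. Therefore
\begin{equation}
\E\sum_{I\in\mathcal{I}_n}|I|^{c-1}\nu_I^c=(2/c)^n|I_0|^{c-1}\nu_{I_0}^c.\label{beta}
\end{equation}
We also have, for $\lambda,\epsilon>0$ and uniformly in $y\in I_0$,
\begin{equation}
\E\sum_{I\in\mathcal{I}_n}|I|^\lambda\one_{y\in I}\le C\Big(\frac{2}{2+\lambda}+\epsilon\Big)^n|I_0|^\lambda.\label{pin}
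\end{equation}
To prove this, take $\delta<1$ close to one, with $c=1+\lambda+\delta\ge2$. Each summand is at most $|I|^{c-1}\int|x-y|^{-\delta}\nu_I^c(dx)$. Now apply Eq.~(\ref{beta}), noting that $\nu^c_{I_0}$ has density at most $C/|I_0|$.

\subsection{Blocks inside a window}

If a far block is adjacent to $B$, then in each coordinate either $I_l\subset J_l$ or $I_l$ contains an end of $J_l$. This divides the neighbours of $B$ into finitely many types. Consider a type with $s$ coordinates of the first kind, numbered $1,\dots,s$, and $j=m-s$ of the second kind. If $s=0$, it contains a bounded number of blocks. We therefore assume $s\ge1$ and use the notation of Section III\,A.

Fix $y\in[0,1]^j$ and keep only the far boxes that contain $y$ in the last $j$ coordinates. For $x\in\mathbb{R}^s$ and $\rho\in(0,1]^s$ define windows $W_l=[x_l-\rho_l,x_l+\rho_l]$. If $u$ has lifetime at most $T'$, let $D_u(x)$ be the number of its children with $I_l\subset W_l$ for all $l\le s$. Otherwise put $D_u(x)=0$. Let $K_u$ be the sum of $D_w$ over $u$ and its descendants, and let $K$ be this sum for the whole cube. The number of far blocks that contain $y$ and lie in the windows is at most $1+K(x)$. Expectations of $D_u$ and $K_u$ are understood conditionally on the box $u$.

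We claim that, for $\theta<\vartheta<1$ and uniformly in $y$, $\rho$ and $T'$,
\begin{equation}
\int\E K(x)^pdx\le CT'^{\,p\vartheta}\sum_\beta\prod_{l=1}^s\rho_l^{\,p\sigma_{\beta(l)}}+C\,\one_{p>1}T'^{\,\vartheta}\prod_{l=1}^s\rho_l,\label{win}
\end{equation}
where $\beta$ runs over the permutations of $1,\dots,s$.

{\it Sums over descendants.} Let $R\subset\{1,\dots,s\}$ have $s-r$ elements and let $\beta$ map it bijectively onto $\{r+1,\dots,s\}$. Consider the weight
\begin{equation}
v_u^{\,q_r\vartheta}\prod_{l\in R}|I_l|^{1-q_r\sigma_{\beta(l)}}.\label{weight}
\end{equation}
Its expected sum over the $n$th generation below $u$ is at most $C\chi^n$ times its value at $u$, for some $\chi<1$. Indeed, by Eqs.~(\ref{beta}) and (\ref{pin}) the factor per generation is arbitrarily close to
\[
2^m(1+q_r\vartheta)^{-1-r}(2+q_r\vartheta)^{-j}\prod_{l>r}(2+q_r\vartheta-q_r\sigma_l)^{-1}<e^{-\phi_r(q_r)}=1.
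\]

{\it The first moment.} If $D_u>0$, the cut point lies in every window. Put $\nu_I=\nu_I^{1+\vartheta}$; its density on $I$ is at least $C^{-1}/|I|$. Then
\[
\E D_u(x)\le C\min(1,T'v_u)\prod_{l\le s}\frac{|I_l\cap W_l|}{|I_l|}\le C(T'v_u)^\vartheta\prod_{l\le s}\nu_{I_l}(W_l).
\]
Summing over descendants with Eqs.~(\ref{beta}) and (\ref{pin}) produces the geometric series above with $r=s$. Thus
\begin{equation}
\bar K_u(x):=\E K_u(x)\le C(T'v_u)^\vartheta\prod_{l\le s}\nu_{I_l}(W_l),\qquad\int\bar K_u\,dx\le C(T'v_u)^\vartheta\prod_{l\le s}\rho_l.\label{first}
\end{equation}
Taking $j=0$ and windows that cover the face proves (A).

{\it The case $p>1$.} For a bounded number of independent variables $X_i\ge0$ and any $\delta>0$,
\[
\E\Big(\sum_iX_i\Big)^p\le(1+\delta)\sum_i\E X_i^p+C_\delta\sum_i(\E X_i)^p.
\]
To see this, separate the largest term to get $(\sum X_i)^p\le(1+\delta/2)\sum X_i^p+C_\delta\sum_{i\ne k}X_i^{p-1}X_k$. Then use independence, $\E X_i^{p-1}\le(\E X_i^p)^{1-1/p}$ and Young's inequality.

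Apply this inequality to $K_u=D_u+\sum_{w\text{ child of }u}K_w$, conditionally on the cut. Iterate on the tree truncated at a finite depth, and remove the truncation by monotone convergence. Writing $|u|$ for the generation of $u$, we get
\[
\E K^p\le C\,\E\sum_u(1+\delta)^{|u|}\big(D_u+\bar K_u^{\,p}\big).
\]
Let $\sigma$ be the common value of the $\sigma_l$. Young's convolution inequality gives
\[
\int\nu_I([x-\rho,x+\rho])^pdx\le C\rho^{p\sigma}|I|^{1-p\sigma}.
\]
Here we place the indicator of the window in $L^{1/\sigma}$ and the density of $\nu_I$ in $L^\ell$, with $1/\ell=1+1/p-\sigma$. Both exponents are at least one by Eq.~(\ref{big}). The density belongs to $L^\ell$ because
\[
2/\ell-(1-\vartheta)=(1-\sigma)+(2/p+\vartheta-\sigma)>0.
\]
After integration over $x$, the terms $\bar K_u^{\,p}$ carry the weight (\ref{weight}) with $r=0$, and the terms $D_u$ carry it with $r=s$. For small $\delta$ both series converge, and they give the two terms of Eq.~(\ref{win}).

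{\it The case $p\le1$.} Let $R(u)=\{l\le s:|I_l|\ge\rho_l\}$, and call $r=s-|R(u)|$ the level of $u$. This set can only shrink along a line of descent. We prove by downward induction on the level that
\begin{equation}
\int\E K_u^{q_r}dx\le CA(u),\qquad A(u)=(T'v_u)^{q_r\vartheta}\prod_{l\le s}\rho_l\ \sum_\beta\prod_{l\in R(u)}\Big(\frac{|I_l|}{\rho_l}\Big)^{1-q_r\sigma_{\beta(l)}}.\label{ind}
\end{equation}
Here $\beta$ runs over bijections from $R(u)$ to $\{r+1,\dots,s\}$. All the exponents $1-q_r\sigma_{\beta(l)}$ are nonnegative by Eq.~(\ref{small}). The case $r=s$ is Eq.~(\ref{first}).

Let $u'$ have level $r$. Since $D_{u'}$ is an integer,
\[
\int\E D_{u'}^{q_r}dx\le C\min(1,T'v_{u'})\prod_{l\le s}\rho_l\le CA(u').
\]
Let $w$ be a child of $u'$ with level $r'>r$. The function $K_w$ vanishes outside a fixed set of measure at most $C\prod_l\max(\rho_l,|I_l(w)|)$. H\"older's inequality with $q_r\le q_{r'}$, followed by the induction hypothesis, gives
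\[
\int\E K_w^{q_r}dx\le C(T'v_w)^{q_r\vartheta}\prod_{l\le s}\rho_l\ \sum_\beta\prod_{l\in R(w)}\Big(\frac{|I_l(w)|}{\rho_l}\Big)^{1-q_r\sigma_{\beta(l)}}\le CA(u').
\]
For the last step, extend each bijection from $R(w)$ to $R(u')$ and use the nonnegativity of the exponents.

Now $K_u$ is the sum of $D_{u'}$ over the level-$r$ descendants $u'$ of $u$, including $u$, and of $K_w$ over their children of higher level. As $q_r\le1$, subadditivity gives $\int\E K_u^{q_r}dx\le C\E\sum_{u'}A(u')$. The estimate for the weight (\ref{weight}) bounds this by $CA(u)$, which completes the induction. The cube has level zero and $q_0=p$, so Eq.~(\ref{win}) follows.

\subsection{Summing over near blocks}

We show that a term $T'^{\,b}\prod_l\rho_l^{\kappa_l}$ of Eq.~(\ref{win}) contributes at most $C(1+T)^aT'^{\,b}$ to $\Phi_p$, provided that
\begin{equation}
-1<a<1,\qquad a+\kappa_l>1\ \text{ for all }l,\qquad(1+a)^{1+j}\prod_{l\le s}(1+a+\kappa_l)>2^m.\label{cond}
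\end{equation}

Let $\Gamma(\rho)$ be the right side of Eq.~(\ref{win}). Restrict each $\rho_l$ to the values $1,\frac12,\frac14,\dots$, and for small $\epsilon>0$ put
\[
F_y(x)=\sum_\rho\frac{\E K(x)^p}{\Gamma(\rho)}\prod_{l\le s}\rho_l^\epsilon.
\]
Then $\int F_y\,dx\le C$ uniformly in $y$, and $\E K(x)^p\le F_y(x)\Gamma(\rho)\prod_l\rho_l^{-\epsilon}$. This splits $\E K(x)^p$ according to the terms of $\Gamma$.

Take a near box $B$ of generation $n$, and let $y$ be the relevant corner of its last $j$ intervals. Choose $|J_l|\le\rho_l<2|J_l|$. The windows then cover $J_1,\dots,J_s$ for every $x\in\prod_{l\le s}J_l$. With $\kappa_l'=\kappa_l-\epsilon>0$, the given term contributes at most
\begin{equation}
CT'^{\,b}\,\E\sum_B\one_{B\text{ present at }T}\prod_{l\le s}|J_l|^{\kappa_l'}\ \inf_{x\in J_1\times\dots\times J_s}F_y(x).\label{near}
\end{equation}
Put $c_l=1+a+\kappa_l'$. For small $\epsilon$ we have $c_l\ge2$ and $\chi:=2^m(1+a)^{-1-j}\prod_lc_l^{-1}<1$.

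Suppose that $a\le0$. Given all the cuts, the mean time at which $B$ is divided is at most $(n+1)/v_B$. By Markov's inequality, $B$ is present with probability at most
\[
\min\Big(1,\frac{n+2}{(1+T)v_B}\Big)\le(n+2)\big((1+T)v_B\big)^a.
\]
Bound the infimum in Eq.~(\ref{near}) by the average against $\bigotimes_l\nu_{J_l}^{c_l}$. Condition on the other coordinates, which fixes $y$, and apply Eq.~(\ref{beta}) in coordinates $1,\dots,s$. The resulting Beta densities on $[0,1]$ are bounded. So generation $n$ contributes at most $C(n+2)\chi^n(1+T)^aT'^{\,b}$, which is summable.

Suppose that $a>0$ and $n\ge1$, and mark the parent of $B$ by a star. The probability that $B$ is present is at most $\min(1,Tv_{B^*})\le(Tv_{B^*})^a$. Bound the infimum by the average against $\bigotimes_l\nu_{J_l}^{1+\kappa_l'}$. Applying Eq.~(\ref{beta}) to the last cut replaces $|J_l|^{\kappa_l'}\nu_{J_l}^{1+\kappa_l'}$ by a constant times the same measure for $J_l^*$. It remains to bound, in each coordinate, the density
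\[
\E\sum_{J\in\mathcal{I}_{n-1}}|J|^aQ_J(x)^{(\kappa'-1)/2}\one_{x\in J}.
\]
If $\kappa'\ge1$, use $Q_J\le|J|^2$ and Eq.~(\ref{pin}). The density is then at most $C(2/c+\epsilon')^n$ for any $\epsilon'>0$, and the sum over generations converges as before. This argument applies when all $\kappa_l>1$.

For the remaining terms with $a>0$ we choose the windows from the parent instead. When $p\le1$, all terms have $a>0$ in our application, and we use the windows of $B^*$ from the outset; they also cover $B$. Then Eq.~(\ref{near}) holds with $J_l^*$ in place of $J_l$. Averaging against $\bigotimes_l\nu^{c_l}_{J_l^*}$ bounds generation $n$ by $C\chi^n(1+T)^aT'^{\,b}$, exactly as for $a\le0$.

When $p>1$, the first term of Eq.~(\ref{win}) has $\kappa_l=p\sigma_l>1$, since $2-ph_l\le1+\theta<1+p\theta$. It is therefore covered above. For the second term, recall that its proof gave the pointwise bound $\E K^p\le g_1+g_2$, where
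\[
g_1=C\,\E\sum_u(1+\delta)^{|u|}\bar K_u^{\,p},\qquad g_2=C\,\E\sum_u(1+\delta)^{|u|}D_u,
\]
and that the two terms of Eq.~(\ref{win}) bound $\int g_1$ and $\int g_2$ separately. We form $F_y$ separately for $g_1$ and $g_2$. The function $g_2$ increases when the windows are enlarged, so for it we may again use the windows of $B^*$. In all cases generation zero contributes at most $Ce^{-T}T'^{\,b}$. This proves the assertion for all the terms we need.

Now let $p<p_d$. The first term of Eq.~(\ref{win}) has $b=p\vartheta$ and, up to order, $\kappa_l=p\sigma_l$. Since $G_j(p)>0$ and $h_l>0$, the conditions (\ref{cond}) hold at $a=1-p\theta$. They still hold with $\vartheta$ slightly above $\theta$ and $a$ slightly below $1-p\vartheta$, and then $0<a+b<1$. For $p\le1$ this $a$ is positive. The second term is present only if $1<p<p_d$, and is handled by the same choice of parameters with $p=1$. The bounded contributions from each near block are covered by (A).

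For $\Phi_1$ in any dimension we have $\kappa_l=1$, and the conditions (\ref{cond}) hold for every $a\in(\theta_{m-j},1)$. Thus $a+b$ can be taken arbitrarily close to $\theta_j+\theta_{m-j}\le\mu_d$. This proves (B).

\subsection{The shape of a hub}

We prove (C) and (D) by a single construction. Fix $j<m$ and $p$, with the corresponding $h_l$ and $q_r$. Choose $a>-1$ and $\kappa_l>0$ such that
\begin{equation}
(1+a)^{1+j}\prod_{l\le s}(1+a+\kappa_l)=2^m,\qquad\text{and put}\quad\alpha_l=\frac1{1+a+\kappa_l},\quad L=\frac{1+j}{1+a}+\sum_{l\le s}\alpha_l.\label{norm}
\end{equation}
Suppose that there are durations $n_r\ge0$, with $n_0,n_s>0$, satisfying
\begin{equation}
\sum_{r<l}\frac{n_r}{2-q_rh_l}=\alpha_l\quad(1\le l\le s),\qquad\sum_{r=0}^sn_r\Big[\frac{1+r}{1+q_r\theta}+\frac{j}{2+q_r\theta}\Big]=\frac{1+j}{1+a}.\label{dur}
\end{equation}
Terms with $n_r=0$ are omitted. We verify this assumption in the next subsection. Differentiating Eq.~(\ref{phi}) and using Eq.~(\ref{dur}) gives
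\begin{equation}
\Delta:=\sum_rn_r\phi_r'(q_r)=\frac{\theta(1+j)}{1+a}-\sum_lh_l\alpha_l=\theta L-\sum_l\sigma_l\alpha_l.\label{Delta}
\end{equation}

{\it Near side.} Let $M$ be a large integer. Weight the near boxes of generation $M$ by $v_B^a\prod_{l\le s}|J_l|^{\kappa_l}$. By Eq.~(\ref{norm}) the total expected weight is one, so the weights define a tilted law for a line of descent. Under this law the left or right interval is chosen fairly. The retained fractions are independent with densities $cu^{c-1}$, where $c=1/\alpha_l$ in coordinate $l\le s$ and $c=1+a$ in the other $1+j$ coordinates.

Call $B$ {\it good} if $-\ln|J_l|$ is within $M^{2/3}$ of $M\alpha_l$ for each $l\le s$, if $-\ln v_B$ and the logarithms of its birth time and lifetime are within $M^{2/3}$ of $ML$, and if the centre $x$ of its face lies in $[1/M,1-1/M]^m$. The tilted probability of this event tends to one. For the sizes this is Chebyshev's inequality. The birth time lies between the lifetime of the parent and $v_B^{-1}$ times a sum of $M$ unit exponentials. Finally, both ends of each interval leave the boundary after an almost surely finite number of steps. Undoing the weights, we obtain
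\begin{equation}
\E\#\{\text{good }B\}=\exp\Big[M\Big(aL+\sum_l\kappa_l\alpha_l\Big)+o(M)\Big].\label{good}
\end{equation}

{\it Far side.} Fix a good $B$ with centre $x$. We explore the far tree in stages $r=0,\dots,s$. Stage $r$ lasts $\lfloor n_rM\rfloor$ generations, except that stage $0$ is lengthened by $\lceil M^{3/4}\rceil$ and stage $s$ is shortened by $\lceil M^{4/5}\rceil$. During stage $r$ the coordinates $r+1,\dots,m$ are {\it pinned}: we keep only the $2^r$ children that contain $x$ in those coordinates.

To each step assign a factor $\zeta$ in each coordinate. In a pinned coordinate it is the square root of the ratio of the new to the old value of $Q$. In the other coordinates, including the normal one, it is the ratio of the lengths. Give the step the weight $\prod\zeta^\lambda$, with $\lambda=-q_rh_l$ for $r<l\le s$ and $\lambda=q_r\theta$ elsewhere. By Section IV\,A, $\E\zeta^\lambda$ equals $2/(2+\lambda)$ in a pinned coordinate and $1/(1+\lambda)$ otherwise. The expected total weight of the children is therefore $e^{-\phi_r(q_r)}=1$, whatever the parent. Under the resulting tilted law the factors are independent. The mean of $-\ln\zeta$ is $1/(2+\lambda)$ in a pinned coordinate and $1/(1+\lambda)$ otherwise.

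Call a line of descent {\it regular} in a stage if the following conditions hold during that stage.
(i) In each coordinate, all partial sums of $-\ln\zeta$ are within $M^{2/3}$ of their tilted means.
(ii) Every $\zeta$ is at least $e^{-\sqrt M}$ and every $\eta_u$ is at most $M$.
(iii) Whenever the two distances from $x$ in a pinned coordinate differ by a factor greater than $M^2$, the longer one is cut.
These conditions have tilted probability $1-o(1)$, uniformly in the starting box. For (i) use Kolmogorov's inequality. For (ii) and (iii) use a union bound, noting that the tilt does not change which distance is selected.

On a line regular in all stages, the ratio of the two distances never exceeds $M^2e^{2\sqrt M}$. The initial value of $Q$ is at least $1/(2M)$. So the accumulated sum of $-\ln\zeta$ in each coordinate equals minus the logarithm of the true length, up to $O(\sqrt M)$.

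By Eq.~(\ref{dur}) and the lengthening of stage $0$, at the end of stage $l-1$ the interval $I_l$ is much shorter than $J_l$. It contains the centre of $J_l$, so $I_l\subset J_l$ from then on. In the last $j$ coordinates the box always contains $x$. Hence every box at the end of a regular line shares a piece of face with $B$. By Eq.~(\ref{dur}) and the shortening of stage $s$, its volume is at least $\exp(-ML+C^{-1}M^{4/5})$. By (ii), it is born before
\begin{equation}
\exp(ML-C^{-1}M^{4/5}).\label{born}
\end{equation}

{\it Counting regular lines.} Let $\Lambda(g)$ be the piecewise linear function of the generation that starts at zero and has slope $q_r\phi_r'(q_r)$ during stage $r$. It is the tilted mean of minus the logarithm of the weight. Take a run of complete stages from generation $g_0$ to $g_1$, and let $Z$ count the regular lines in this run issuing from a given box. The part of such a line after generation $g$ has weight $e^{\Lambda(g)-\Lambda(g_1)+o(M)}$, while the expected total weight of the descendants of any box is one. Therefore
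\begin{equation}
\E Z=e^{\Lambda(g_1)-\Lambda(g_0)+o(M)},\qquad\E Z^2\le\E Z\sum_{g=g_0}^{g_1}e^{\Lambda(g_1)-\Lambda(g)+o(M)}.\label{second}
\end{equation}
The second bound follows by sorting pairs of lines according to the generation at which they separate, after which their subtrees are independent.

Write $\Delta=\Delta_+-\Delta_-$, where $\Delta_+$ is the sum of the positive terms $n_r\phi_r'(q_r)$. By Eq.~(\ref{sign}), $\Lambda$ first falls by $pM\Delta_-+o(M)$ and then rises by $M\Delta_++o(M)$. For the falling stages, Eq.~(\ref{second}) gives
\[
\Pr(Z\ge1)\ge(\E Z)^2/\E Z^2\ge e^{-pM\Delta_--o(M)}.
\]
For the remaining stages, started from one surviving box, it gives $\E Z^2\le e^{o(M)}(\E Z)^2$. The Paley--Zygmund inequality then yields $\Pr(Z\ge\E Z/2)\ge e^{-o(M)}$. Combining the two parts, there are integers $k_M=e^{M\Delta_++o(M)}$ such that, uniformly in the good box $B$,
\begin{equation}
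\Pr(\text{there are at least }k_M\text{ regular lines})\ge e^{-pM\Delta_--o(M)}.\label{hub}
\end{equation}

\subsection{Choice of the durations}

To prove (C), take $p=p_d$, an index $j$ with $G_j(p)=0$, $a=1-p\theta$ and $\kappa_l=p\sigma_l$. Then Eq.~(\ref{norm}) holds, with $\alpha_l=1/(2+ph_l)$. With the $h_l$ held fixed, the right side of Eq.~(\ref{G}) is concave in $p$. It equals $\ln2$ at zero and vanishes at $p_d$, where its slope is $-\Delta$. Hence
\begin{equation}
\Delta\ge(\ln2)/p>0.\label{gap}
\end{equation}
The system (\ref{dur}) is triangular and gives $n_0>0$. We must check the signs of the other durations.

If $p>1$, the $h_l$ are equal, so $n_1=\dots=n_{s-1}=0$. Since $\phi_0'(p)<0<\phi_s'(1)$, Eqs.~(\ref{Delta}) and (\ref{gap}) give $n_s>0$.

If $p\le1$, we have $h_{l+1}\le h_l$ and $\alpha_{l+1}\ge\alpha_l$. Comparing consecutive equations in (\ref{dur}) shows inductively that $n_l\ge0$ for $0<l<s$, with $n_l=0$ when $h_{l+1}=h_l$. Suppose that some $0<r<s$ has $n_r\phi_r'(q_r)>0$. Then $q_r=1$, so $\sigma_{r+1}=\dots=\sigma_s=1$ by Eq.~(\ref{small}), whereas $n_r>0$ forces $\sigma_r>1$. There is thus at most one such $r$. The concave function
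\[
\psi(q)=\phi_r(q)+\ln\frac{2-q(1-\theta)}{1+q\theta}
\]
vanishes at $q=1$. Since $h_r>1-\theta$, we have $\psi(q_{r-1})>\phi_{r-1}(q_{r-1})=0$. Hence $\psi'(1)<0$, which says that $\phi_r'(1)<1/(1+\theta)$. Equation (\ref{dur}) with $l=r+1$ gives $n_r/(1+\theta)\le\alpha_{r+1}<1/2$. The stages before $s$ therefore contribute less than $1/2$ to $\Delta$. As $\Delta\ge\ln2>1/2$, we conclude that $n_s>0$.

Now consider the integral in (C). A good box $B$ is present at time $zy$ for an interval of $z$ whose measure under $dz/(1+z)^2$ is at least $e^{-ML-o(M)}$. Throughout this interval $zy'$ exceeds the time (\ref{born}), so each regular line supplies a distinct far neighbour of $B$. Multiplying by the factors (\ref{good}) and (\ref{hub}), the integral for $k=k_M$ is at least
\[
\exp\Big[M\Big((a-1)L+\sum_l\kappa_l\alpha_l-p\Delta_-\Big)-o(M)\Big]=e^{-pM(\Delta+\Delta_-)-o(M)}=k_M^{-p-o(1)}.
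\]
Since $\Delta_+\ge\Delta>0$, we have $k_M\to\infty$ and $\ln k_{M+1}/\ln k_M\to1$. Monotonicity in $k$ gives (C).

To prove (D), take $p=1$, $j=\lfloor m/2\rfloor$, $\kappa_l=\sigma_l=1$ and $a=\theta_{m-j}$. Then Eq.~(\ref{norm}) is Eq.~(\ref{theta}). The system (\ref{dur}) gives $n_0=(1+\theta)/(2+a)$ and $n_1=\dots=n_{s-1}=0$. Also $n_s>0$, because stage $0$ contributes at most $(1+j)/(2+a)$ to the last equation. All $q_r$ equal one, so the mean number of regular lines is $e^{M\Delta+o(M)}$, with $\Delta=\theta L-\sum_l\alpha_l$. By Eq.~(\ref{good}), the mean number of pairs consisting of a good box and one of its regular lines is
\[
e^{M(a+\theta)L+o(M)}=e^{\mu_dML+o(M)}.
\]
All these boxes are born before $T=\exp(ML+M^{2/3})$. The boxes on each side belong to a single generation and do not overlap, so distinct pairs give distinct links. Monotonicity in $T$ proves (D), and the proof of the theorem is complete.

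\section{Summary}

We have shown that the dual of the weighted stochastic lattice is scale-free in every dimension, and have found its degree exponent exactly. The exponent is algebraic for $d\le13$ and is given by a finite recursion for $d\ge14$. It exceeds $3$ for $d\le4$, lies between $2$ and $3$ for $5\le d\le13$, and lies between $1$ and $2$ for $d\ge14$. In the last regime the degree distribution still converges, but the expected number of links grows as $t^{\mu_d+o(1)}$ with $\mu_d>1$.

The tail estimate concerns the cumulative distribution and leaves factors of order $k^{o(1)}$ undetermined. It shows that the planar fit $5.66$ is not the asymptotic exponent, but it does not say how large $k$ must be before the asymptotic slope becomes visible.

\end{document}
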